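# The projective dimension of three quartics is at most 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantero and McCullough proved that $\operatorname{pd}(R/I)\le 5$ when $I$ is generated by three cubics in a polynomial ring $R$. We settle the next degree in characteristic zero: if $I$ is generated by three forms of degree at most four, then $\operatorname{pd}(R/I)\le 6$. This bound is sharp.

## 1. Introduction

Let $R=k[x_1,\dots,x_N]$. Stillman [PS, Problem 3.14] asked whether the projective dimension of a homogeneous ideal can be bounded in terms of the number and degrees of its generators alone. Ananyan and Hochster [AH] showed that it can. Explicit general bounds now exist [CLM], but they are towers of exponentials. Optimal bounds are rare (see the table in [GMM]). They include:

- $\operatorname{pd}(R/I)\le4$ for three quadrics, due to Eisenbud and Huneke;
- $\operatorname{pd}(R/I)\le6$ for four quadrics [HMMS];
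- $\operatorname{pd}(R/I)\le5$ for three cubics [MM], improving Engheta's bound of $36$ [En].

McCullough [Mc] showed that $(x^d,y^d,\sum_{i=0}^{d-1}a_ix^iy^{d-1-i})$ has $\operatorname{pd}(R/I)=d+2$. Thus $d+2$ is the optimal bound for three forms of degree $d\le3$. On the other hand, there are three quintics with $\operatorname{pd}(R/I)=8$ [BM+]. We decide the one degree in between.

**Main Theorem.** *Let $R$ be a polynomial ring over a field of characteristic zero, and let $I$ be generated by three forms of degree at most $4$. Then $\operatorname{pd}(R/I)\le6$.*

So $d+2$ is the optimal bound exactly up to degree four. The problem reduces to seven variables, and having depth zero is a constructible condition on the coefficients. The theorem therefore also holds in all but finitely many positive characteristics. Unlike [MM], we do not obtain every characteristic.

The proof in [En, MM] is divided according to the multiplicity of $R/I$. Ours is divided according to the singularities of a general quartic attached to the syzygies of $I$. If this quartic is log canonical, the bound follows from a Skoda complex. Such complexes were applied to syzygies in [LL], and related depth bounds appear in [Ko, PaS]. Otherwise the quartic has one of six types, which we treat directly.

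Section 2 contains the reductions and the log canonical case. Section 3 lists the six types, and Sections 4–6 exclude them.

## 2. Notation and general results

We may take $k$ algebraically closed. We write $\mathfrak m$ for the homogeneous maximal ideal and "lc" for log canonical. An unmixed subscheme $X\subset\mathbb P^{N-1}$ of codimension two is called *bad* if $H^2_{\mathfrak m}(\omega_X)\ne0$.

Suppose the Main Theorem fails. Divide the generators by their gcd and multiply them by powers of distinct new variables. This produces three quartics without a common factor and does not lower the projective dimension. Now cut by general linear forms $\ell$. This preserves $\operatorname{pd}$ while the depth is positive. Afterwards it preserves depth zero, because $H^0_{\mathfrak m}(R/I)/\ell H^0_{\mathfrak m}(R/I)$ embeds in $R/(I,\ell)$.

So **we assume that $N=7$, that $I$ is generated by three quartics and has height two, and that $\operatorname{depth}R/I=0$.**

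Let $X=V(I^{un})$. Let $E$ be the syzygy module of $I$, graded so that $E_0$ consists of the syzygies with quartic entries. The Koszul complex gives
$$0\to R(-4)\to R^3\to E\to\omega_X(3)\to0. \tag{1}$$
Hence $H^0_{\mathfrak m}(R/I)\cong H^2_{\mathfrak m}(E)\cong H^2_{\mathfrak m}(\omega_X)$, and $X$ is bad. If $X$ lies on a normal quartic, then $\omega_X(3)=\mathcal O(X)/\mathcal O$, where $\mathcal O(D)$ is the graded divisorial module of $D$.

**Notation 2.1.** For independent linear forms $x,y,z$ put
$$\mathfrak p=(x,y),\quad \mathfrak n=(x,y,z),\quad L=V(\mathfrak p),\quad Z=V(\mathfrak n),\quad T=k[x,y,z],$$
$$\mathcal V=\langle x^2z\rangle+k[x,y]_3,\qquad \mathcal V_0=x\langle x^2,xy,xz,y^2\rangle .$$

- The remaining variables are called $u$, and $S=k[z,u]$.
- For $P\in\mathbb P^2=\operatorname{Proj}T$, $L_P$ is the linear space defined by the ideal of $P$. Thus $L=L_o$ with $o=[0:0:1]$.
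- The *quadratic part* $\bar g$ of $g\in\mathfrak p^2$ is its image in $S[x,y]_2$.
- A *plane cubic* is a complete intersection of type $(1,3)$.

**Remark 2.2.** (a) A bad scheme is not a cone, since $\omega_X$ satisfies $S_2$. In particular $I$ involves all seven variables. Note that $X$ is a cone if it is defined in codimension two by forms that are linear in a variable $u$ and whose $u$-derivatives lie in $I_X$.

(b) A bad scheme lies on no normal hypersurface that is a cone, since $\operatorname{Cl}(A[u])=\operatorname{Cl}(A)$.

(c) Give $x,y,z$ positive weights and work over $K=k(u)$. By semicontinuity, an ideal is lc at the generic point of $Z$ if its initial ideal is. Likewise, suppose $L_P$ is weighted homogeneous and $\operatorname{in}f$ is generically smooth along it. Then the order of $g$ along $L_P$ on $V(f)$ is at most the order of $\operatorname{in}g$ on $V(\operatorname{in}f)$.

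### 2.1. The log canonical case

**Theorem 2.3** (Ambro, Fujino; [Fu, Theorem 6.3(i)]). *Let $\mu:Y\to Y'$ be projective with $Y$ smooth, and let $\Delta$ be a boundary with simple normal crossing support. Let $M$ be a Cartier divisor such that $M-K_Y-\Delta$ is $\mu$-semiample. Then the support of every nonzero local section of $R^i\mu_*\mathcal O_Y(M)$ contains the image of a stratum of $(Y,\Delta)$.*

**Proposition 2.4.** *A bad scheme $X\subset\mathbb P^6$ lies on no lc hypersurface $V(f)$ of degree at most $4$.*

*Proof.* After multiplying by general linear forms we may assume $\deg f=4$. Take a general $g\in I_X$ of large degree and let $J=(f,g):I_X$.

The ideal $J$ is radical. Away from $X$ this is Bertini's theorem. At a generic point of $X$, the hypersurface is regular or nodal. There either $g$ generates $I_X/(f)$, or étale locally $f=st$ and $I_X=(s^a,t^b,st)$, in which case $J=(s,t)$.

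Since $\omega_X$ is a shift of $J/(f,g)$, it suffices to show $\operatorname{depth}J\ge3$. Let $x_1,x_2,x_3$ be general linear forms and $\mathfrak b=(x_1,x_2)$. Suppose $0\ne m\in J$ and $x_3m\in\mathfrak bJ$. We show $m\in\mathfrak bJ$.

The pair $(\mathbb A^7,fx_1x_2x_3)$ is lc, being the cone over an lc pair of degree $7$. Let $\mu:Y\to\mathbb A^7$ be a log resolution of $J,\mathfrak b,f,m,x_3$, and write $\mathfrak b\mathcal O_Y=\mathcal O_Y(-G)$. For a prime divisor $v$ on $Y$ with log discrepancy $A(v)$ we have
$$A(v)\ge v(f)+2v(\mathfrak b)+v(x_3),\qquad v(m)+v(x_3)\ge v(\mathfrak b)+v(J).$$
Let $\Theta$ be the divisor with coefficients $v(J)+\frac12v(fm)$. Then
$$A(v)+v(m)-v(\Theta)-2v(\mathfrak b)=\big(A(v)-v(f)-2v(\mathfrak b)\big)+\tfrac{v(f)-v(J)}2+\tfrac{v(m)-v(J)}2\ge0 .$$
Equality forces $v(\mathfrak b)=0$ and $A(v)=v(f)=v(m)=v(J)$. Let $B$ be the sum of the divisors giving equality, and put $M=K_{Y/\mathbb A^7}-\lfloor\Theta\rfloor+B$. Then $m\in H^0(M-2G)$.

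Moreover $H^0(M)\subset J$. Indeed, $B$ is exceptional. The divisor obtained by blowing up a component of $V(J)$ has $A(v)=2$, $v(J)=1$ and $v(\Theta)\ge2$, so its coefficient in $M$ is negative.

Apply Theorem 2.3 with $\Delta=\{\Theta\}+B$. No stratum lies in $G$, so $\mathfrak b$ kills no nonzero element of $H^1(M)$. Hence the Koszul sequence
$$0\to\mathcal O(M)\to\mathcal O(M-G)^2\to\mathcal O(M-2G)\to0$$
is exact on global sections, and $m\in\mathfrak bH^0(M-G)\subset\mathfrak bJ$. ∎

**Lemma 2.5.** *If the non-lc locus of a reduced quartic is nonempty and has no component of codimension two, then it is a linear space of codimension three.*

*Proof.* The locus is defined by the multiplier ideal $\mathcal J$ of $f^{1-\epsilon}$. On a general $\mathbb P^j$, Nadel vanishing [La, 9.4.8] gives $H^1(\mathcal J(t))=0$ for $t\ge3-j$. Taking $t=-1$ excludes isolated points for $j\ge4$. Taking $t=0$ allows at most one point for $j=3$. ∎

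### 2.2. General nets

The module $E$ is reflexive of rank two, and the wedge product of two elements of $E_0$ is a quartic. Let $W$ be the span of these quartics. It is also the span of the entries of the syzygies in $E_0$.

Three general elements $s_1,s_2,s_3\in E_0$ generate $E$ in codimension one, so the quartics $s_i\wedge s_j$ again have syzygy module $E$. **We replace $I$ by this general net**, and write $v=(f_1,f_2,f_3)$ for a basis and $f$ for a general member. A component of $X$ is *fixed* if it lies in the base locus of $W$. Let $\Sigma$ be the non-lc locus of the linear system $W$.

**Lemma 2.6.**

(a) *The quartic $f$ is irreducible, and its non-lc locus is $\Sigma\ne\varnothing$. If $f$ is singular along a height two prime, so is all of $W$. Nonreduced components of $X$ are fixed.*

(b) *Modulo any given linear form $\ell$, the general net spans at least two dimensions.*

(c) *At a fixed component along which $f$ is generically smooth, every element of $\omega_X(3)_0$ vanishes. So that component lies in no complete intersection $X'\subset X$ of type $(1,3)$ or $(2,2)$.*

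(d) *A height two prime $\mathfrak q$ along which $f$ is singular is linear. If $W\cap\mathfrak n^3$ has codimension at most one in $W$, then $\mathfrak q\subset\mathfrak n$.*

(e) *If $\Sigma=Z$, there is no $\gamma\in I_X$ of degree at most $4$ such that $(f,\gamma)$ is lc at the generic point of $Z$.*

*Proof.* (a) Resolve the rational map to the Grassmannian of rank two quotients of $E_0$. The divisor of $f$ becomes the fixed part of $W$ plus the preimage of a general Schubert divisor, which has canonical singularities. Kleiman's transversality theorem then replaces Bertini's theorem. If $f$ were reducible, the net would be composed with a pencil, and $\operatorname{pd}(R/I)\le2$. Finally $\Sigma\neq\varnothing$ by Proposition 2.4.

(b) Otherwise a general $\langle s_1,s_2,s_3\rangle$ meets $\ell E_{-1}$, which therefore has codimension at most two in $E_0$. Let $s\ne0$ have least degree $-j<0$ in $E$. Then $R_js$ meets $\ell E$ only in $\ell R_{j-1}s$, so the codimension is at least six.

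(c) At the generic point, the submodule generated by $E_0$ is the sum of a free module of rank one and an ideal of order one. It needs only three generators, so $s_1,s_2,s_3$ generate it. Now use (1) and $\mathcal O_{X'}=\omega_{X'}(3)\subset\omega_X(3)$.

(d) An irreducible plane quartic has at most three singular points, so $\deg\mathfrak q\le3$. If $\mathfrak q$ contains a linear form and has degree at least two, (b) fails. If $\mathfrak q$ is nondegenerate, it defines a cubic scroll in at most six variables. No cubic is singular along such a scroll, so $W$ involves only those variables, which is impossible. For the last claim, if $\mathfrak q\not\subset\mathfrak n$ then the quartics in $\mathfrak q^2\cap\mathfrak n^3$ share a linear factor, against (b).

(e) Multiply $\gamma$ by general linear forms to make it a quartic. A general member of $\langle f,\gamma\rangle$ has non-lc locus properly contained in $Z$. That locus is empty by Lemma 2.5, against Proposition 2.4. ∎

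When $W\subset\mathfrak p^2$, let $r$ be the rank over $\operatorname{Frac}S$ of the quadratic parts of the net. If $r=1$, the quadratic parts of all members of $W$ are proportional. Indeed, general products $s\wedge s'$ and $t\wedge t'$ each lie in a common net with $s\wedge t'$.

**Lemma 2.7.** *Suppose $W\subset\mathfrak p^2$. Let $\ell\in\mathfrak p$ be a linear form modulo which the net spans at least two dimensions and has a common cubic factor. Then $r\le1$. If the quadratic parts of $W$ are constant multiples of $\bar f\neq0$, then $\bar f$ has a linear factor in $S$.*

*Proof.* Write $\mathfrak p=(\ell,e)$ and $f_i=\ell c_i+e^2l\,l_i$, with $c_i\in\mathfrak p$ and $l,l_i$ linear. The entries $l_ic_j-l_jc_i$ of the cross product syzygy lie in $W\subset\mathfrak p^2$. The images $\bar l_i\in S$ are not all zero, so the linear parts of the $c_i$ are proportional to them. Thus $\bar f_i=\bar l_i\varphi$ for a single $\varphi$.

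For the second claim we may take $f_2,f_3\in\mathfrak p^3$ and $l_2=e$. Compare terms of order three in $l_1f_2-ef_1=\ell(l_1c_2-ec_1)$. This shows that $\bar l_1$ divides $\bar f_1$. ∎

## 3. The singularities of the general quartic

For the weights $(3,2,1)$ on $(x,y,z)$ and a fourth variable $c$, put
$$f_6=xz^3-y^2z^2+\alpha y^3c+\beta xyzc+\gamma x^2c^2,$$
$$(\alpha,\beta,\gamma)=(1,0,0),\quad(0,-2,-1),\quad\text{or}\quad(\tfrac43,-\tfrac32,\tfrac3{16}). \tag{2}$$

**Proposition 3.1.** *In suitable coordinates one of the following holds.*

| Type | Description | Excluded in |
|---|---|---|
| A | $W\subset\mathfrak p^3$ | §4 |
| B | $W\subset(x^2,xy^2,y^3)$, $W\not\subset\mathfrak p^3$ | §4 |
| C | $W\subset\langle q^2,xzq\rangle+\mathcal VR_1$, $q=cx+yz$ | §5.3 |
| D | $W\subset\langle q^2,qy^2,y^3z,y^4\rangle+x^2T_1R_1+xT_3$, $q=cx+z^2$ | §5.2 |
| E | $W\subset(x,y^2)$, and $\operatorname{in}f=f_6$ with the second or third triple in (2) | §5.1 |
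| F | $W\subset\mathcal VR_1+T_4$ | §6 |

*In types C, D, E, the quartic $f$ contains $c^2x^2$ and $W\cap\mathfrak n^3$ has codimension one in $W$. In type E, the variables other than $x,y,z,c$ occur linearly with coefficients in $\mathcal V_0$. In types C–F we have $\Sigma=Z$, unless $W\subset\langle q^2\rangle+\mathfrak p^3$ in type C.*

*Proof.* We use that a linear space of quadratic forms of rank at most one consists of multiples of a single square.

If $\Sigma$ has a component of codimension two, it is a linear space $L$ by Lemma 2.6(d). The quadratic parts are then multiples of $\lambda^2$, where $\lambda$ is a primitive linear form in $x,y$ over $S$. We obtain type A if they all vanish, type B if $\lambda$ has constant coefficients, and type C otherwise.

By Lemma 2.5 we may now assume $\Sigma=Z$. We expand along $Z$ over $K=k(u)$.

Suppose $W\subset\mathfrak n^3$. The cubic terms form a family of non-lc plane cubics, linear both in $u$ and in the member of $W$. By Bertini's theorem in each parameter, they share a non-lc point $o$. Their quadratic terms at $o$ are multiples of one square $x^2$. This is type F.

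Otherwise $f$ has order two. A double point is lc if its quadratic term has rank at least two. So the terms of order two in $W$ are multiples of $\lambda^2$, with $\lambda$ a primitive linear form in $x,y,z$. Completing the square leaves a power series $B=B_3+B_4+\cdots$ in two variables, with threshold less than $\frac12$. This requires one of the following:

(i) $B_3=0$, and $B_4$ is divisible by a cube;

(ii) in suitable linear coordinates $B_3$ is a nonzero multiple of $y^3$, the series $B$ has weight $6$ for the weights $(2,1)$ on $(y,z)$, and its initial form is the cube of a linear form in $y,z^2$ up to a scalar.

**Case 1: $\lambda=x$.** Modulo $x^2T_1R_1+xT_3$, a member of $W$ has the form
$$px^2+x(b_0z^2+b_1yz+b_2y^2)+g_3(y,z)+(h_0z^4+h_1yz^3+h_2y^2z^2+\cdots).$$
Here $p$ is quadratic in $u$, the $b_i$ and $g_3$ are linear in $u$, and the $h_i$ are constants. Regard all coefficients as linear functions on $W$. By Gauss's lemma, the triple root in (i) or (ii) depends neither on $u$ nor on the member. Call it $y=0$. Then $g_3=ay^3$, and
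$$b_0^2=4ph_0,\qquad b_0b_1=2ph_1,\qquad\text{and, if }a=0,\quad b_1^2+2b_0b_2=4ph_2 .$$

*Suppose $h_0\ne0$.* Then $b_0=2h_0c$, $p=h_0c^2$ and $b_1=h_1c$ for a fixed linear form $c$. If $a=0$, the third identity gives $h_0\mid h_1^2$. After translating $z$ we get $h_1=0$ and $b_2=h_2c$, which is type D.

If $a\ne0$, normalize $h_0=1$ and $h_1=0$ in $f$. The vanishing of the $z^5$ term of $B$ says that the terms of $f$ in $x^2zu$ and $xz^3$ combine to a multiple of $xz(cx+z^2)$. We absorb this into $c$ and obtain
$$f\in q^2+z^2k[x,y]_2+\mathfrak p^3,\qquad q=z^2+\lambda_0,\quad 0\neq\lambda_0\in\mathfrak p . \tag{3}$$
We exclude (3) below.

*Suppose $h_0=0$.* Then $b_0=h_1=0$. For the weights $(3,2,1)$ the initial form is
$$px^2+b_1xyz+\delta xz^3+ay^3+h_2y^2z^2 .$$
If $a\delta\ne0$, condition (ii) reads $12ph_2=-b_1^2$ and $27\delta pa=-2b_1^3$. After scaling, this is type E with the third triple.

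If $a\delta=0$, then (i) or (ii) gives $b_1^2=4ph_2$. When $h_2\ne0$, the three terms involving $p,b_1,h_2$ equal $h_2(cx+yz)^2$. This is type E if $\delta\ne0$ and type C if $\delta=0$.

When $h_2=0$, we have $W\subset(x,y^3)$, so $W\subset\mathfrak p^2$ by Lemma 2.6(c). The quadratic parts are $x(p'x+\kappa yz^2)$ with $p'\equiv p\bmod z$, and $\kappa\neq0$ for $f$ because $\Sigma=Z$. Lemma 2.7 gives $z\mid p'$, contradicting $p\ne0$.

**Case 2: $\lambda$ has linear coefficients.** These span a space of dimension three or two. Accordingly $\lambda=0$ is the general line of $\mathbb P^2$, or we may take $\lambda=ax+by$, the general line through $o$. The cubic term $F$ of $f$ restricts to a cube on this line.

In the first case, unique factorization modulo $\lambda$ gives $F\equiv lm^3$, with $l$ linear in $u$ and $m\in T_1$. In the second case put $(x,y)=\tau(-b,a)$ and write $F=\rho(\alpha' z+\beta'\tau)^3$ with $\alpha',\beta'$ coprime. If $\alpha'\ne0$, the coefficients of $z^3$ and $\tau^3$ show that $\alpha'$ is constant and $\beta'\in\langle a,b\rangle$. So modulo $\lambda$, either $F\equiv lm^3$ with $m\notin\mathfrak p$, or $F\in\mathfrak p^3$.

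Absorb the multiple of $\lambda$ into the square. Then $f=q^2+F'+F''$ with $q\in\lambda+T_2$ and $F''\in T_4$. By (i) or (ii), $F''$ has a multiple root on the line, at the root of $F'$ if $F'\ne0$. There are two possibilities.

- Both $F'$ and $F''$ are divisible by $m^2$. Then $f$ is singular along the irreducible quadric $V(m,q)$, against Lemma 2.6(d).
- We have $\lambda=ax+by$ and $f\in q^2+z^2Q+\mathfrak p^3$ with $Q\in k[x,y]_2$. If $q\in\mathfrak p$, then (i) or (ii) forces $Q=0$, so $L\subset\Sigma$, which is false. So (3) holds.

**The form (3) is impossible.** Substituting $z^2=q-\lambda_0$ gives
$$f\in q^2+q\,k[x,y]_2+C+z\,k[x,y]_3+k[x,y]_4,$$
where $C$ is a binary cubic with coefficients linear in $u$. In case (i) we have $C=0$. In case (ii), $C$ is the initial form of $B$, so $C=lm^3$. Hence $f$ involves at most six variables.

Also $f$ is normal. A double locus would be a linear prime $\mathfrak q\subset\mathfrak n$ containing $\lambda$, and in Case 1 also containing $y$, since $a\ne0$. So $\mathfrak q=\mathfrak p$, whereas $z^4$ occurs in $f$. This contradicts Remark 2.2(b). ∎

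**Remark 3.2.** In type C, after translating $c$, we have $\bar f=q^2+x^2zl$ with $l\in S_1$. This form has no factor in $S$. Its roots $y/x=(-c\pm\sqrt{-zl})/z$ tend to infinity as $c\to\infty$, and their ratio tends to $1$. Hence a nonconstant element of $k(y/x)$ takes different values at distinct roots, and has nonzero derivative at a double root.

**Lemma 3.3.** *In types C–F the following hold.*

(a) *There is no nonzero syzygy with entries of degree at most $3$. In particular, independent members of the net are coprime.*

(b) *Let $\nu$ be a primitive vector of three binary forms of degree $\kappa$, and let $\sigma_1,\sigma_2$ be a basis of its syzygies. If $C$ divides both $\sigma_i\cdot v$, then $\deg C\le\kappa$.*

*Proof.* (a) Take such a syzygy $s$ of least degree. Its entries have no common factor, and all their quartic multiples lie in $W$. So they are cubics in $\mathcal V$. In types D and E they even lie in $\mathcal V_0$, which is impossible.

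The forms $g=s\wedge s_2$, $h=s\wedge s_3$ and $f=s_2\wedge s_3$ have syzygy module $E$, so they define a bad scheme $X'$. In type F, the four $u$-derivatives of $f$ are dependent in $\mathcal V/\langle g,h\rangle$, so $X'$ is a cone.

In type C, the term $c^2x^2$ shows that $X'$ is supported on $L$. If $g$ or $h$ involves $x^2z$, then $X'$ is defined by $(x^2,\bar f)+\mathfrak p^3$. Otherwise it is defined by $(\bar f)+\mathfrak p^3$, by Remark 3.2 applied to $g/h$. Again $X'$ is a cone.

(b) Apply (a) to $\big((\sigma_2\cdot v)\sigma_1-(\sigma_1\cdot v)\sigma_2\big)/C$, whose entries have degree $4+\kappa-\deg C$. ∎

## 4. Types A and B

**Proposition 4.1.** *Types A and B do not occur.*

*Proof.* We show that $I$ involves at most six variables.

**Type A.** Write $v$ in terms of the four generators of $\mathfrak p^3$, using a $4\times3$ matrix of linear forms. Adjoin the Hilbert–Burch matrix of $\mathfrak p^3$. By Cramer's rule, the maximal minors using two columns of each block are entries of syzygies, so they lie in $W\subset\mathfrak p^3$.

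Reduce two columns of the first block modulo $\mathfrak p$ and view them as binary cubics $F,F'$. The vanishing of the order two terms of these minors says that $F(t)F'(t')=F(t')F'(t)$ for all $t,t'\in\mathbb P^1$. So the first block has rank at most one modulo $\mathfrak p$. Its entries then span at most four dimensions modulo $\mathfrak p$.

**Type B.** Write $v=x^2p+xy^2a+y^3b$ with vectors
$$p\equiv p_0+yp'+xp''\bmod\mathfrak p^2,\qquad b=b_0+y\beta+x\beta',$$
where $p_0\ne0$, $a,p_0,p',p'',b_0\in S^3$ and $\beta,\beta'\in k^3$. The syzygy $x(p\times a)+y(p\times b)$ has entries in $W$. Its coefficients of $x,y,y^2,xy$ therefore vanish:
$$p_0\times a=p_0\times b_0=0,\qquad p'\times b_0+p_0\times\beta=0,\qquad p'\times a+p''\times b_0+p_0\times\beta'=0 .$$
By Lemma 2.6(b), $b_0\ne0$. So $p_0,a,b_0$ are multiples of a primitive vector of degree one or zero.

If the degree is one, then $p_0=\pi b_0$ with $\pi$ linear, and $a\in kb_0$. The equations show that the entries of $p'$ and $p''$ lie in the span of $\pi$ and the three entries of $b_0$.

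If the degree is zero, take the vector to be $(1,0,0)$, and regard $p_0,a,b_0$ as forms. For $i=2,3$ we get $b_0p_i'=\beta_ip_0$ and $ap_i'+b_0p_i''=\beta_i'p_0$. By Lemma 2.6(b), $\beta_2$ or $\beta_3$ is nonzero. Hence $p_0=\pi b_0$ and $b_0\mid a\pi$. So $a,b_0,\pi$ span at most two dimensions, and their span contains $p_i',p_i''$ for $i=2,3$. The only other variables are $x,y,p_1',p_1''$. ∎

## 5. Types C, D and E

In this section $R=T[c,u_1,u_2,u_3]$ and $\Phi=(\partial f_i/\partial u_j)$. The columns of $\Phi$ are linearly independent over $k$.

**Lemma 5.1.** *Let $\Pi\not\subset V(x)$ be a component of $X$. Then one of the following holds.*

(a) *$\Pi$ lies over a curve in $\mathbb P^2$ on which $\Phi$ vanishes, and $\Pi$ is independent of the $u_j$.*

(b) *We are in type C, and $\Pi$ is a reduced component dominating $\mathbb P^2$. There are $C\in c+T_1$ and a cubic $G$ with $v\equiv(xG,yG,0)\bmod C$ in a suitable basis. Moreover $\Phi$ vanishes on no curve.*

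*Proof.* Over $T$, the form $f$ is $x^2c^2$ plus terms linear in $c,u$, and the net contains a pencil $\langle g,h\rangle$ linear in $c,u$. So $\Pi$ does not lie over a point.

Over a curve, $g$ and $h$ do not both vanish, so the generic fibre of $\Pi$ is a hyperplane on which $f$ vanishes. This hyperplane must be $c=\text{const}$, which gives (a).

If $\Pi$ dominates $\mathbb P^2$, its generic fibre is the linear space $g=h=0$, and again $c$ is constant on it. Hence $\Phi$ has rank one: $\Phi=\nu\,(\lambda_1,\lambda_2,\lambda_3)$, with $\nu$ primitive and the $\lambda_j$ independent. Since $\nu_i\lambda_j\in\mathcal V$, either $\nu$ is constant, or $\nu=(x,y,0)$ and the $\lambda_j$ span $k[x,y]_2$. The latter can happen only in type C.

The forms $\sigma_i\cdot v$ of Lemma 3.3(b) are free of the $u_j$ and vanish on $\Pi$. So they share a factor $C$ involving $c$. That lemma gives $\nu=(x,y,0)$ and $\deg C=1$. ∎

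### 5.1. Type E

**Proposition 5.2.** *Type E does not occur.*

*Proof.* A double locus of $f$ would be $V(x,\ell)\ne L$ with $\ell\in k[y,z]_1$. Then $W$ would be divisible by $y^2\ell^2$ modulo $x$, against Lemma 2.6(b). So $f$ is normal.

By Remark 2.2(b), its $u$-derivatives span a three-dimensional subspace of $\mathcal V_0$. Their only common factors are powers of $x$, so $X$ is supported in $V(x)$ by Lemma 5.1. Since $X\supset V(x,y^2)$, Lemma 2.6(b),(c) give $X=nL$. Now apply the next lemma. ∎

**Lemma 5.3.** *Let $f$ be a normal quartic with initial form $f_6$, for any triple in (2). If $nL$ lies on a quartic outside $(x)+kf$, then $nL$ is not bad.*

*Proof.* **Step 1: $n\le7$.** Here $K$ is the field of all variables other than $x,y,z$. After scaling $c$ to $1$, the ring $B=K[x,y,z]/(f_6)$ embeds in $K[s,t]$. For the three triples, $(x,y,z)$ is sent to
$$\big(s^2(t-s),\,st,\,t\big),\qquad\big(s^2t,\,s(t-s),\,t\big),\qquad\big(\tfrac43s^2t,\,\tfrac{s^2+2st}3,\,\tfrac{2s+t}3\big),$$
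and $L$ corresponds to $s=0$.

No power $s^j$ with $j\ge1$ lies in $B$. In the first two cases, reduce modulo $t^2$. In the third, $\partial_s-2\partial_t$ kills $B$ along $s=t$. Since $\dim B_j=j$, the nonzero elements of $B_j$ have exactly the orders $0,\dots,j-1$ along $L$.

A quartic outside $(x)+kf$ is congruent modulo $f$ to one whose initial form is nonzero in $B$ and has weight at most $8$. So $n\le7$ by Remark 2.2(c).

**Step 2: the successive quotients.** Expand functions on $V(f)$ in powers of $y$, so that $x=y^2/z+\cdots$. The coefficient of $y^{-j}$ identifies $\mathcal O(jL)/\mathcal O((j-1)L)$ with a submodule $N_j\subset S[1/z]$, and $N_1=z^3S$.

For each $i\ge1$ there is $\eta_i\in(R/(f))_{\mathfrak n}$ of weight $i+1$ whose leading term is a unit times $z^{1-i}y^i$. To find it, lift an element of order $i$ in $B_{i+1}$. Its terms of lower order in $y$ have higher weight, so they can be cleared by multiples of $1,\eta_1,\dots,\eta_{i-1}$. Multiplication by $\eta_{j-1}$ now shows that $N_j\subset z^{j+1}S$ for $j\ge2$.

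**Step 3: equality for $2\le j\le6$.** With $w=xz-y^2$ we can write
$$f=w(z^2-ya-xl_0)+xyzd+x^2p,$$
where $a\in\alpha c+\langle y,z\rangle$ and $d\in(\alpha+\beta)c+\langle y,z\rangle$. For each triple, both $\alpha+\beta$ and $\gamma+\alpha(\alpha+\beta)$ are nonzero. So $a=\alpha'd+\mu y+\mu'z$ for some constants, and
$$p+ad\equiv\kappa d^2+yl+zl'\bmod x$$
with $\kappa\ne0$ and $l,l'$ linear.

Put $\sigma=(z^2-ya-xl_0)/x$ and $\rho=(zd-y\sigma)/x$. The equation $f=0$ gives $w\sigma=-yzd-xp$ and $y\rho=-p-z\sigma$. So $\sigma$ and $\rho$ have poles only on $L$. Set $a'=\alpha'\sigma+\mu z+\mu'a$ and
$$\sigma_4=\frac{z\sigma-ad}x,\qquad\sigma_5=\frac{z(\rho+l)+al'+\kappa d\sigma}x,\qquad\sigma_6=\frac{a(\rho+l)+a'l'+\kappa\sigma^2}x .$$
Modulo $x$ we have $ya\equiv z^2$, $y\sigma\equiv zd$ and $ya'\equiv za$. Hence $y$ times the three numerators is congruent to $0$, $-zx\sigma_4$ and $zx\sigma_5$ respectively. So these functions also have poles only on $L$.

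Up to nonzero constants, the leading terms of $\sigma,\rho,\sigma_4,\sigma_5,\sigma_6$ are $z^{j+1}/y^j$ for $j=2,\dots,6$. Thus $N_1,\dots,N_6$ are free over $S$.

**Step 4.** Write $N_7=z^8\mathfrak a$. The product $\rho\sigma_4$ shows that $z\in\mathfrak a$. Since $\mathcal O(6L)/\mathcal O$ is $S$-free and $\mathcal O(7L)$ satisfies $S_2$, the module $S/\mathfrak a$ has no associated prime of height at least three. So $\mathfrak a/(z)$ is principal and $\operatorname{depth}N_7\ge4$. Therefore $H^2_{\mathfrak m}(\mathcal O(nL))=0$ for $n\le7$. ∎

### 5.2. Type D

**Proposition 5.4.** *Type D does not occur.*

*Proof.* For the weights $(2,1,1)$, the initial forms lie in $\langle q^2,qy^2,y^3z,y^4\rangle$. A double locus would be $V(x,z-\zeta y)$. It would force all these initial forms to be multiples of $(q-\zeta^2y^2)^2$, against Lemma 2.6(b). So $f$ is normal, and by Remark 2.2(b)
$$f=f_0(x,y,z,c)+x^2(xu_1+yu_2+zu_3).$$
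By Lemma 5.1, $X=\sum n_iL_i$ with $L_i=V(x,\ell_i)$ and $\ell_i\in k[y,z]_1$. By Remark 2.2(a), $x^3\notin I_X$.

Suppose $y^3z$ occurs in $f$. On the chart $y=1$, the initial curve of $f$ is parametrized by $q$. The other initial forms restrict to polynomials of degree at most two in $q$. So $\sum n_i\le2$ by Remark 2.2(c), contradicting $x^3\notin I_X$.

Otherwise the initial forms are binary quadrics in $q,y^2$. As $X\ne\varnothing$, on the net they share a factor $\tilde q\in q+ky^2$. Every cubic in $y,z$ lies in $(y^2,\tilde q|_{x=0})$, so we can write
$$f=q_1q_2+x^2p,\qquad \operatorname{in}q_1=\tilde q,\quad\operatorname{in}q_2=\tilde q+\kappa y^2,\quad\kappa\ne0,$$
with $q_1,q_2$ free of the $u_j$. The scheme $X$ is supported on $\Gamma=V(x,q_1)$ and contains $\Gamma$. By Lemma 2.6(c), it does not contain $2\Gamma=V(x^2,q_1)$. Since $x^3\notin I_X$, this leaves $\Gamma=L_1+L_2$ with $L_1\neq L_2$, and $X=n_1L_1+L_2$ with $n_1\ge4$.

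We claim $n_1=4$. The derivations $y\partial_{u_1}-x\partial_{u_2}$ and $z\partial_{u_1}-x\partial_{u_3}$ kill $f$ and preserve $I_X$. Applying them to the net, we find that $I_X$ contains a nonzero element of $x^2T_2$ or a nonzero quartic in $x,y,z,c$.

Along $L_1$, the function $q_1/x^2$ has residue transcendental over $k(y,c)$. So the order on $k[x,y,z,c]$ is the monomial valuation with value $1$ on $x$ and $2$ on $q_1$. A quartic of order at least five would be divisible by $q_1$, and the quotient again by $q_1$. But $q_1^2$ has order four. This proves the claim.

Now $q_1\ell_1^2\in I_X$. The form $\tilde q(\tilde q+\kappa y^2+t\ell_1^2)$ is lc for general $t$, against Lemma 2.6(e). ∎

### 5.3. Type C

Let $X_0$ be the $\mathfrak p$-primary component of $X$. Members of $W\cap\mathfrak n^3$ have quadratic parts $xz(\kappa q+xl')$. So if $r=1$, two members of the net lie in $\mathfrak p^3$.

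If $r=2$ and the quadratic parts share a factor, then $z\mid l'$. After translating $c$ we get
$$v=(q^2+F_1,\ xzq+F_2,\ F_3),\qquad F_i\in\mathfrak p^3. \tag{4}$$
In all other cases with $r\ge2$ we have $\mathfrak p^3\subset I_{\mathfrak p}$. We write $F_i^\circ$ for the order three term of $F_i$.

**Proposition 5.5.** *Type C does not occur.*

*Proof.* By Lemma 5.6 below, $X$ has a component $\Pi\ne L$. By Lemma 2.7 and Remark 3.2, it lies in no hyperplane through $L$. We apply Lemma 5.1.

In case (a), the curve is not a line through $o$, so it divides only one element $C^+\in\mathcal V$ up to scalars. Thus $f_i=f_i^0+C^+u_i$ with $f^0_i$ free of the $u_j$, and every component of $X$ is independent of the $u_j$. At such a component, the ideal $(f_1^0,f_2^0,f_3^0,C^+)$ has order at most two, because type A is excluded. It therefore needs at most three generators, and the generic combinations $f_i$ generate it. So $X$ is a cone.

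In case (b), $X\subset V(C)\cup X_0$. The quadratic parts of $xG$ and $yG$ are independent, so $r\ge2$. In the situation (4), $F_3$ must be the member divisible by $C$, so $q\nmid F_3^\circ$. In every case, then, $\mathfrak p^3\subset I_{\mathfrak p}$.

The member congruent to $xG$ has a quadratic part proportional to $xz(q+xl')$. So $Cx(q+xl')\in I_X$. Add a general multiple of this quartic to $f$. For the weights $(3,2,1)$, the initial form becomes a nondegenerate quadratic form in $x$ and $yz$ plus a multiple of $y^3$. This is lc, against Lemma 2.6(e). ∎

**Lemma 5.6.** *In type C, $X_0$ is not bad.*

*Proof.* Once we know $\mathfrak p^4\subset I_{\mathfrak p}$, we can view $\omega_{X_0}$ as the module of $S$-linear functionals on $R/(I+\mathfrak p^4)$. Write $\lambda_i$ for the restriction of a functional to $S[x,y]_i$. The parts $\lambda_0,\lambda_1$ are arbitrary. If $r\ge2$ and $\mathfrak p^3\subset I_{\mathfrak p}$, then $\lambda_2$ ranges over a reflexive module of rank at most one, and $\omega_{X_0}$ is free.

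For the remaining cases we use the following fact. On a node or cusp, if $h/g$ lies in the normalization but not in the ring, then $(g,h)$ is the ideal generated by $g$ in the normalization.

**Case 1: the situation (4), with $q\mid F_3^\circ$.** At $\mathfrak p$, the curve $f_2=0$ is a node. We list orders on its branches tangent to $q=0$ and $x=0$. If $q\nmid F_1^\circ$, then $f_1$ has orders $(3,2)$, so $\mathfrak p^4\subset I_{\mathfrak p}$.

Otherwise only $F_2$ involves the $u_j$. On the first branch, $q\approx-F_2^\circ/xz$ has a leading coefficient transcendental over $k(z,c)$. So $f_1$ has orders $(4,2)$ and $f_3$ has orders $(4,\ge3)$. Again $\mathfrak p^4\subset I_{\mathfrak p}$.

Now $\lambda_3$ is $\mu$ times evaluation at $(x,y)=(z,-c)$, for some $\mu\in S$. Put $A=\lambda_2(xq)$ and $B=\lambda_2(yq)$. The remaining conditions are
$$zA=-\mu F_2^\circ(z,-c),\qquad cA+zB=-\mu F_1^\circ(z,-c).$$
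They can be solved in $S$ exactly when $\mu$ is divisible by a certain power of $z$. The solutions then lie in $(z,c)^2$, and every such pair $(A,B)$ comes from some $\lambda_2$. So $\omega_{X_0}$ is free.

**Case 2: $r=1$.** Write $v=(\bar f+F_1,F_2,F_3)$ with $F_i\in\mathfrak p^3$. If some combination of $F_2^\circ,F_3^\circ$ is coprime to $\bar f$, then $\mathfrak p^4\subset I_{\mathfrak p}$.

Otherwise $F_i=q_1Q_i+G_i$ for $i=2,3$, with $Q_i,G_i\in k[x,y]$. Here $\bar f=q_1q_2$ with $l\in kz$, or else $Q_2=Q_3=0$. Only $f_1$ involves the $u_j$, and at $\mathfrak p$ it defines a node or a cusp. We check that $F_3/F_2$ lies in the normalization but not in the ring.

- If $Q_2=Q_3=0$, this is Remark 3.2.
- For a node with $Q_2\ne0$, we have $q_1\approx-F_1^\circ/q_2$ on the first branch. So $F_i$ has orders $(4,3)$ if $Q_i\ne0$, and $(4,4)$ if $Q_i=0$. This settles the case $Q_3=0$. If $Q_2,Q_3$ are independent, then as $u\to\infty$ the two values of $F_3/F_2$ tend to the values of $Q_3/Q_2$ at the two roots, which differ.
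- For a cusp with $Q_2\neq0$, the element $q_1$ has order $3$ and a leading coefficient $\theta$ transcendental over $k(z,c)$. So $F_i$ has order $7$ if $Q_i\ne0$, and $8$ if $Q_i=0$. For independent $Q_i$, the derivative of $F_3/F_2$ is $b\theta+b'/\theta$ with $b,b'\in k(z,c)$ and $b\ne0$.

Thus $\mathfrak p^4\subset I_{\mathfrak p}$. The coefficients of $\bar f$ generate the perfect ideal $\mathfrak a=(c^2+zl,cz,z^2)$, so the functionals with $\lambda_3=0$ form a free module. The $\lambda_3$ that kill $x\bar f$ and $y\bar f$ have the basis
$$\big(z^2,\,-\tfrac23cz,\,\tfrac13c^2-lz,\,\tfrac83lc\big),\qquad\big(0,\,z^2,\,-2cz,\,3c^2-lz\big),$$
listed by their values on $x^3,x^2y,xy^2,y^3$. Those that also kill $F_2^\circ,F_3^\circ$ form a free module $\Lambda$, which has rank at most one or has the basis above.

An element of $\Lambda$ extends to a functional exactly when $\lambda_3(F_1^\circ)\in\mathfrak a$. So it suffices to show that the image of $\Lambda$ in $S/\mathfrak a$ has depth at least two. This image lies in $(z,c)/\mathfrak a=k[u]c\oplus k[u]z$. Over $k[u]$ it is generated by elements $n_1,cn_1,n_2$, of which the last two lie in $k[u]z$. It is therefore the direct sum of a free module and a two-generated ideal of $k[u_1,u_2,u_3]$. ∎

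## 6. Type F

Now $R=T[u_1,\dots,u_4]$. The vectors $\partial_uv$ form a four-dimensional space $\mathcal U\subset\mathcal V^3$. It meets $k[x,y]^3$, so it contains a multiple of a primitive vector $\nu$ of binary forms. Let $\kappa=\deg\nu$.

**Lemma 6.1.** *Let $\Pi$ be a component of $X$ not of the form $L_P$. In a suitable basis one of the following holds.*

(H1) *$v=G\,(x,y,0)+l\gamma$, with $G$ a cubic, $l\notin T$ linear and $\gamma\in\mathcal V^3$. Away from $L$, $X=V(l,G)$.*

(H2) *$v=q_1\nu_1+q_2\nu_2$, with $\nu_i\in k[x,y]_2^3$ and quadrics $q_1,q_2$, where $q_2=xu_1+yu_2$. Away from $L$, $X=V(q_1,q_2)$.*

(V1) *$\Pi$ lies over a line $C\ne V(x)$ through $o$, and $v\equiv G\,(x,z,0)\bmod C$ for a cubic $G$.*

(V2) *$\Pi$ is reduced and lies over a curve $C$ that is linear in $z$ and has degree at most $\kappa$. On $C$, $v$ is proportional to $\nu$. There is only one such curve. It divides a cubic $C^+\in x^2z+k[x,y]_3$, and*
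$$\mathcal U\subset C^+k^3\oplus\nu\,k[x,y]_{3-\kappa},\qquad\dim(\mathcal U\cap C^+k^3)\ge\kappa .$$

*Proof.* If $\mathcal U$ has rank one over $T$, then $\nu$ is constant, since $\dim\mathcal U=4$. Two members then lie in $T$ and are coprime, so $\Pi$ does not exist. Assume the rank is at least two.

Suppose $\Pi$ dominates $\mathbb P^2$. Then the rank is two, and $v$ has a primitive syzygy $\sigma\in T^3$. By Lemma 3.3, $\deg\sigma\ge4$.

If $\sigma$ is free of $z$, its own syzygies have a basis of degrees $p,p'\le3$ with $p+p'=\deg\sigma$. In particular $\sigma$ has no constant syzygy, so $\mathcal U\subset k[x,y]^3$. Counting cubic syzygies gives $(p,p')=(1,3)$ or $(2,2)$. These are (H1) and (H2).

If $\sigma$ involves $z$, then $\nu\times\gamma=m_\gamma\sigma$ for $\gamma\in\mathcal U$, where $m_\gamma$ is a binary form of degree $\kappa+3-\deg\sigma$. The kernel of $\gamma\mapsto m_\gamma$ has dimension at most $4-\kappa$. So $\deg\sigma=4$, and the map is onto $k[x,y]_{\kappa-1}$. If $\kappa\ge2$, choose $\gamma_1,\gamma_2$ with $m_{\gamma_1}:m_{\gamma_2}=x:y$. Their coefficients $w_1,w_2\in k^3$ of $x^2z$ satisfy $\nu\times(yw_1-xw_2)=0$, which is impossible. So $\kappa=1$, and $\nu$ together with one $\gamma$ generates the syzygies of $\sigma$. This is (H1).

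In both cases $\mathcal U$ has rank two on every curve and vanishes only at $o$. This gives the description of $X$.

Suppose $\Pi$ lies over a curve $C$. On $C$ the members have a common factor involving $u$, and by Lemma 3.3 they span at least two dimensions. On a line through $o$, the $u$-coefficients lie in $\langle y^3\rangle$ if the line is $V(x)$, and in $x^2\langle x,z\rangle$ otherwise. This excludes $V(x)$ and gives (V1).

On any other curve, $v$ is proportional to $\nu$. So $C$ divides a nonzero $\nu\times\gamma$, which is at most linear in $z$. Hence $C=z\alpha+\beta$ is unique, $\Pi$ is reduced, and $\deg C\le\kappa$ by Lemma 3.3.

We claim $\alpha\mid x^2$. This is clear if $\kappa=1$. Otherwise, the elements of $\mathcal U$ free of $z$ are multiples of $\nu$, so $\mathcal U$ has at least two independent coefficients $w_1,w_2$ of $x^2z$. The entries of the vectors $\nu\times w_i$ have no common zero, and $(x^2\beta/\alpha)\,\nu\times w_i$ is polynomial. This proves the claim. Take $C^+=x^2C/\alpha$. ∎

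### 6.1. The nonnormal case

**Proposition 6.2.** *In type F, $f$ is normal.*

*Proof.* By Lemma 2.6(d), a double locus is some $L_P$. If $P\ne o$, the cubics of $\mathcal V$ singular at $P$ lie in $m^2T_1$ for a line $m$ through $P$. So after renaming coordinates we may assume $P=o$. The quadratic parts are then $z(zQ+ax^2)$, with $Q\in\langle xy,y^2\rangle$ and $a\in S_1$. Since $\Sigma=Z$, we have $Q\ne0$ for $f$.

**Case 1: $r=1$.** The quadratic parts of $W$ are constant multiples of $\bar f$, and we take $f_2,f_3\in\mathfrak p^3$. We may assume that $Q=xy$, or that $Q=y^2$ and $a\notin kz$. We show that the net lies in $k[x,y,z,a]$, which is a contradiction. Superscripts denote orders along $\mathfrak p$.

If $Q=y^2$, write $f_i=x^2p_i+y^2r_i$. Then $p_1r_i-r_1p_i\in W$. For $i=2,3$, its terms of order one give $(p_i^{(1)},r_i^{(1)})=\ell_i(a,z)$ with $\ell_i\in\langle x,y\rangle$. Its terms of order two give
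$$\ell_i\big(zp_1^{(1)}-ar_1^{(1)}\big)+z\big(ar_i^{(2)}-zp_i^{(2)}\big)\in kz(zy^2+ax^2).$$
If $\ell_i=0$, this forces $f_i=0$. So $\ell_i\ne0$, whence $r_1^{(1)}\in(z)$ and $p_1^{(1)}\in(z,a)$, as required.

If $Q=xy$, write $f_i=xc_i+y^3b_i$ with $b_i$ free of $x$. Then $\varphi_i=c_1b_i-c_ib_1\in W$. For $i=2,3$, the terms of order one and two give $b_i=\beta_iy$ and
$$c_i^{(2)}b_1^{(0)}=(\beta_iy-\kappa_ix)\,z(zy+ax)$$
for constants $\beta_i,\kappa_i$. We may assume $\beta_2\ne0$. Then $b_1^{(0)}\in kz$, and $f_2,f_3\in k[x,y,z,a]$.

This conclusion holds for every general net. Move $s_1$ in the direction of the syzygy $(c_i)\times(b_i)$. It follows that
$$\varphi_2-\kappa_2f_1=(\beta_2y-\kappa_2x)c_1-(c_2+\kappa_2y^3)b_1$$
also lies in $k[x,y,z,a]$. Hence so do $c_1$ and $f_1$.

**Case 2: $r\ge2$.** Let $X_0$ be the $\mathfrak p$-primary component. If $r=3$, then $X_0=V(\mathfrak p^2)$.

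If $r=2$, the span of the quadratic parts is not defined over $k$. Indeed, suppose it is $\langle Q_1,Q_2\rangle$. A common factor would contradict Lemma 2.7. Otherwise $v=Q_1p+Q_2p'$, and the entries of $p\times p'$ lie in $\mathfrak p^2$, which forces $r=1$. So for $r=2$ the quadratic parts are
$$z(zxy+a_1x^2),\qquad z(zy^2+a_2x^2),\qquad0,$$
with $a_1,a_2$ not both in $kz$. The first two are coprime as binary forms, because $a_1^2+a_2z\ne0$. Hence $\mathfrak p^3\subset I_{X_0}$. As in Lemma 5.6, $\omega_{X_0}$ is $S$-free. It has a basis $\lambda_0,\lambda_x,\lambda_y,\lambda_2$ of functionals of orders $0,1,1,2$.

So $X\ne X_0$. By Lemma 2.7, no other component lies in a hyperplane through $L$. This leaves three cases of Lemma 6.1.

(H2) The span of the quadratic parts is defined over $k$, so $r=3$. Then $X$ lies on the lc cubic $xq_2$.

(H1) Some nonzero $Q'\in k[x,y]_2$ vanishes on $X_0$, since the $a_i$ lie in $\langle z,l\rangle$. So $lQ'\in I_X$. If $Q'$ is nondegenerate, $lQ'$ is lc. If $Q'=m^2$ and $\mathfrak p=(m,e)$, then $m\nmid\bar f$. The ideal $(f,lm^2)$ then degenerates to $(e^2z^j,m^2)$ with $j\le2$, which is lc. This contradicts Lemma 2.6(e).

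(V2) If $r=3$, then $C^+\in I_X$ and $\mathcal U$ meets $C^+k^3$, so $X$ is a cone. Let $r=2$. Then $\mathcal U\cap C^+k^3\subset C^+(k^2\oplus0)$, so $\kappa\le2$. If $C$ is a conic, $\nu$ is proportional on $C$ to some $\lambda\in T_1^3$. Then $(\lambda\times v)/C$ contradicts Lemma 3.3(a).

So we may take $C=z$. Then $v\equiv G\nu\bmod z$ and $I_X=I_{X_0}\cap(z,G)$. Here $G\in\mathfrak p^2$ if $\kappa=1$, and we may take $G=xu_1+yu_2$ if $\kappa=2$. Dualize the sequence
$$0\to R/I_{X_0}\xrightarrow{\,z\,}R/I_X\to R/(I_X+(z))\to0 .$$
The kernel of $R/(I_X+(z))\to R/(z,G)$ is isomorphic to $G\cdot R/(I_{X_0}+(z))$. So, up to shifts, we obtain
$$0\to\omega_{V(z,G)}\to\omega_X\to\omega_{X_0}\to G\cdot(\omega_{X_0}/z\omega_{X_0})\to0 .$$
The last term is $k[u]\,G\lambda_2$ if $\kappa=1$, and $(u_1,u_2)\lambda_0+k[u]\,G\lambda_2$ if $\kappa=2$. It lies in a free module over $k[u_1,\dots,u_4]$, and in both cases it has depth at least two. Hence $X$ is not bad. ∎

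### 6.2. The normal case

By Remark 2.2(b), the space $U\subset\mathcal V$ of $u$-derivatives of $f$ has dimension four. Either $U=\mathcal V_0$, or $U$ has at most one base point besides $o$, and that point is off $V(x)$.

Let $n$ be the multiplicity of $L$ in $X$. If $n\ge1$, then $L$ is fixed. If $n\ge2$, the linear parts of the net along $L$ are multiples of $z^3\ell$ for one $\ell\in\langle x,y\rangle$. If $n\ge3$, then $\operatorname{ord}_L\ell=2$ by Lemma 2.6(c).

**Lemma 6.3.** *Suppose that $n\ge5$, that $\ell\notin kx$, and that the coefficient of $x^2z$ in $f$ involves $u$. Then $n=5$ and $\ell\,k[x,y]_2\subset U$.*

*Proof.* Take $\ell=y$ and translate $z$ so that
$$f=yz^3+x^2za+x^3b+x^2yc+xy^2d+y^3e,\qquad a\in S_1\setminus kz .$$
Then $y=-x^2a/z^2-x^3b/z^3+\cdots$. Choose a member $g\in\mathfrak p^2$ not divisible by $y$. Vanishing to order four shows that
$$g=\kappa x(yz^2+x^2a)+\kappa'y^2z^2+\delta x^4+x^2yc'+xy^2d'+y^3e' .$$
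With linear forms read modulo $\mathfrak p$, the coefficient of $x^4$ gives $\delta z^2-\kappa bz=a(c'-\kappa'a)$. If $\kappa=0$, then $\delta=0$ and $y\mid g$. So $\kappa\ne0$ and $b,c'\in\langle z,a\rangle$.

Hence $a,c,d,e$ are independent modulo $T_1$, and $y\,k[x,y]_2\subset U$. The coefficient of $x^5$ lies in $\kappa ac/z^3+d'a^2/z^4+k[a,z^{\pm1}]$, so it is nonzero. ∎

**Proposition 6.4.** *Type F does not occur.*

*Proof.* **Case 1: some component is not of the form $L_P$.** Case (H2) is singular along $L$. In (H1), normality gives $G\notin\mathfrak p$, so $X$ lies on the lc quadric $lx$. In (V2), $\dim U=4$ forces $\kappa=1$.

So in both (V1) and (V2), $X$ contains a plane cubic $\Pi=V(C,G)$ over a line $C\neq V(x)$. Moreover $f\equiv Gm\bmod C$ with $m$ a general linear form on $C$. The point $P=V(C,m)$ is a base point of $U$, and it moves with $f$. Hence there is no other such line, and $X$ contains no $L_{P'}$ with $P'\ne o$. By Lemma 2.6(c), $X=\Pi+nL$, and $\Pi$ does not contain $L$.

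If $n\le1$, then $X$ lies on a pair of distinct hyperplanes, which is lc. If $n\ge2$, then $o\notin C$, so $\ell(P)\ne0$. Write $\mathfrak p=(\ell,e)$ and $f=\ell F+e^2r'$ with $r'\in\mathfrak n$. On $L_P$ we have $r'=\ell\lambda$ for a linear form $\lambda$. Since $\operatorname{div}C=\Pi+L_P$, the function $(r'/\ell-\lambda)/C$ lies in $\mathcal O(X)_0$. It has a pole along $L$, against Lemma 2.6(c).

From now on $X=nL+\sum_{P\ne o} n_PL_P$. By Remark 2.2(a), **no nonzero element of $U$ lies in $I_X$.**

**Case 2: $U\ne\mathcal V_0$ and $X=nL$.** Clearly $n\ge2$. The space $U$ meets $\ell^2\langle x,y\rangle$, whose elements have order at least five. So $n\ge6$. By Lemma 6.3, either $\ell=x$, or $U=k[x,y]_3$ and we may rename coordinates so that $\ell=x$. Since $U\ne\mathcal V_0$, the coefficient of $y^3$ involves $u$. Thus $\operatorname{in}f=f_6$ with the first triple, and Lemma 5.3 gives a contradiction.

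**Case 3: $U\ne\mathcal V_0$ and $X=nL+jL_P$ with $j\ge1$.** Take $P=V(y,z)$. Then $U=\langle x^2z,x^2y,xy^2,y^3\rangle$, and the linear part of $f$ along $L_P$ is $x^2(zu_1+yu_2)$.

Compare terms of orders one, two and three along $L_P$ with multiples of $zu_1+yu_2$. This shows that the net contains a pencil in $(y,z)^3$ if $j\ge3$, and a pencil in $k[y,z]_4$ if $j\ge4$. In the latter case coprimality gives $j=4$ and $n=0$. Then $z^2(zu_1+yu_2)\in I_X$. Adding it to $f$ makes the tangent cone along $Z$ a smooth cubic, against Lemma 2.6(e).

So $j\le3$, and $n\ge4$ because $y^3\notin I_X$. If $\ell=y$, then $2L+L_P$ is a plane cubic. If $\ell=x$, then $3L+L_P$ is the cone over a complete intersection of two conics. Lemma 2.6(c) excludes both. For any other $\ell$, Lemma 6.3 gives $n=4$, and then $j=3$ because $\ell y^2\notin I_X$.

The pencil in $(y,z)^3$ has a member $g$ not divisible by $y$. It must involve $xz^3$, so $g-tf\in\mathfrak p^2$ for some $t\ne0$. This difference contains $x^2zu_1$ and so has order two along $L$, a contradiction.

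**Case 4: $U=\mathcal V_0$.** Write $f|_{x=0}=\prod\ell_i^{e_i}\in k[y,z]$ and $X=\sum n_iL_i$, with $L_i=V(x,\ell_i)$. As $x^3\notin I_X$, some $n_i>3e_i$.

Suppose $L_i\ne L$. For the weights $(2,1,1)$, the initial forms of $f$ and of a member $g$ are $xy^2d+f|_{x=0}$ and $xy^2d'+g|_{x=0}$. By Remark 2.2(c), $\ell_i^{n_i}$ divides $d\,g|_{x=0}-d'f|_{x=0}$. It follows that $n_i=4$, $e_i=1$, and the net modulo $x$ is $\langle f|_{x=0},\ell_i^4\rangle$. So $X=4L_i$.

The linear part of $f$ along $L_i$ is $y^2$ times a quadric $q'\equiv xd\bmod T_2$, and $q'\ell_i^2\in I_X$. Adding a general multiple of it to $f$ makes the tangent cone along $Z$ a line together with a transversal conic. This contradicts Lemma 2.6(e).

So $L_i=L$, and $e_i\le2$ by Lemma 2.6(c). If $e_i=2$, then $\ell=x$, and $4L$ is the cone over a complete intersection of two conics, which is excluded. So $e_i=1$, and we may take $\ell=y$. Lemma 6.3 gives $n=4$.

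By Lemma 2.6(c), $X$ has at most one more component $L'$, and $X\cap V(x)$ is reduced along it. Since $x^2y\notin I_X$, we are left with $X=4L+3L'$, where $L'=V(x,z)$. After translating $z$ by a multiple of $x$,
$$f=yzr'+x^2(za+xb)+xy(xc+yd),\qquad r'=z^2+\beta yz+\gamma y^2,\quad\gamma\ne0,$$
with $a,b,c,d$ independent variables.

The divisor $3L+3L'$ lies on $x^3$, so it is a cone. It therefore suffices to show that $\mathcal O(X)/\mathcal O(3L+3L')$ is $S$-free. The coefficient of $x^{-4}$ along $L$ embeds this module in $S[1/z]$.

Let $\theta=(za+xb)/y=-(zr'+x^2c+xyd)/x^2$. The function
$$\sigma=\big(a\theta-br'/x+ac\big)/y$$
is regular along $V(y,za+xb)$ and has at most a simple pole along $L'$. Its leading term along $L$ is $z^5/x^4$. On the other hand,
$$\eta=d^2(\gamma y^2z+\beta yz^2+x^2c+xyd)-(c-\beta a)(x^2d^2-\gamma^2y^2z^2)$$
vanishes on $3L'$ and has leading term $-d^2(ad+\beta bz)\,x^3/z^2$ along $L$. So $\eta\,\mathcal O(X)\subset\mathcal O(L)$, and the coefficients of $x^{-1}$ in $\mathcal O(L)$ lie in $z^3S$. Thus the image of the embedding is exactly $z^5S$, and $X$ is not bad. ∎

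**Proof of the Main Theorem.** By Section 2 and Proposition 3.1, a counterexample gives a net of one of the types A–F. These are excluded by Propositions 4.1, 5.2, 5.4, 5.5 and 6.4. ∎
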